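\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Matrix Majorization by the Method of Types]
{Matrix Majorization in Large Samples\\ by the Method of Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tuple of probability vectors majorizes another if one stochastic matrix
carries the first to the second. Verhagen, Tomamichel and Haapasalo proved that
strict inequalities between multivariate R\'enyi divergences imply majorization
in large samples and with a catalyst, both when the supports are only required
to intersect and when one support contains the others. Their proof uses Fritz's
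Vergleichsstellensatz for preordered semirings. We give a short, elementary proof
of both theorems by constructing the stochastic matrix. It rests on one
application of the minimax theorem, which matches type classes of the two
tuples. The same argument covers every pattern of inclusions between the supports.
\end{abstract}

\maketitle

\section{Introduction}

A finite \emph{statistical experiment} is a matrix $P=(p^{(1)},\ldots,p^{(d)})$
whose $k$-th column is the distribution of an observation under the $k$-th of
$d$ hypotheses. It \emph{majorizes} an experiment $Q$, written $P\succeq Q$, if
$Q=TP$ for a stochastic matrix $T$ \cite{Blackwell,Dahl}. Independent
experiments are combined by the columnwise Kronecker product $\boxtimes$. One
speaks of \emph{majorization in large samples} if
$P^{\boxtimes n}\succeq Q^{\boxtimes n}$ for all large $n$, and of
\emph{catalytic majorization} if $R\boxtimes P\succeq R\boxtimes Q$ for some
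experiment $R$.

Sufficient and almost necessary conditions for these relations were found by Mu,
Pomatto, Strack and Tamuz for $d=2$ \cite{MPST}, and by Farooq, Fritz, Haapasalo
and Tomamichel for all $d$ \cite{FFHT}. Both papers assume that the columns have
equal supports. Verhagen, Tomamichel and Haapasalo \cite{VTH} treated the
\emph{minimal restrictions} case, in which the supports need only have a common
point, and the \emph{dominating column} case, in which the last support also
contains the others. Their main results on exact majorization are
Theorems~\ref{thm:min} and~\ref{thm:dc} below.

We prove these theorems directly, with unchanged hypotheses and conclusions.
Merging all outcomes of the same type turns $P^{\boxtimes n}$ and
$Q^{\boxtimes n}$ into equivalent matrices $P_n$ and $Q_n$ with polynomially
many rows. In the minimal restrictions case, the minimax theorem shows that every
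row of $P_n$ with at least two non-zero entries is exponentially smaller, entry
by entry, than some row of $Q_n$. We send it to that row. There are so few rows
that no entry of $Q_n$ is exceeded. The rows of $P_n$ with one non-zero entry
reveal the hypothesis, so they can supply exactly what is missing from each
column. This is the whole proof of the first theorem. For the second, we use the
same minimax lemma to find rows that almost reveal the hypothesis, and we remove
the resulting error by solving a linear system.

Section~\ref{sec:background} fixes the notation, discusses earlier work and
proves the minimax lemma. Sections~\ref{sec:min} and~\ref{sec:dc} contain the
two theorems. Section~\ref{sec:app} records what the proof gives for other
support restrictions.

\section{Background}\label{sec:background}

\subsection{Basic definitions}

Let $d\ge2$ and $[d]=\{1,\ldots,d\}$. A matrix is \emph{stochastic} if its
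columns are probability vectors. From now on, an \emph{experiment} is a
stochastic matrix $P=(p^{(1)},\ldots,p^{(d)})$ with
$\bigcap_k\supp p^{(k)}\neq\emptyset$. Its rows are denoted by $p_i$.
Inequalities between vectors or matrices are entrywise, and logarithms are
natural. We write $D_\lambda$ for the R\'enyi divergence of order $\lambda$ and
$D=D_1$ for the Kullback--Leibler divergence.

For a non-empty set $C\subseteq[d]$, put
\[
I(P,C)=\bigcap_{k\in C}\supp p^{(k)},\qquad A_C=\conv\{e_k: k\in C\},
\]
where $e_1,\ldots,e_d$ is the standard basis of $\R^d$. Let $\R^C$ be the span
of $A_C$. For $\alpha\in\R^C$ and a vector $v$ that is positive on $C$, write
$v^\alpha=\prod_{k\in C}v_k^{\alpha_k}$ and $s=s(\alpha)=\sum_k\alpha_k$. Define
\begin{equation}\label{eq:Phi}
\Phi_{\alpha,C}(P)=
\begin{cases}
\Big(\sum_{i\in I(P,C)}p_i^{\alpha/s}\Big)^{s}&\text{if }s>0,\\[1mm]
\max_{i\in I(P,C)}p_i^{\alpha}&\text{if }s=0.
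\end{cases}
\end{equation}
These quantities are positive and multiplicative under $\boxtimes$. For
$\alpha\in A_C$ we have $s=1$, and they are the functions $\Phi_{\alpha,C}$ of
\cite{VTH}. Allowing $s<1$ brings in the R\'enyi divergences of all orders in
$(1,\infty]$: if $k\ne\ell$ and $\supp p^{(k)}\subseteq\supp p^{(\ell)}$, then
\begin{equation}\label{eq:Renyi}
\log\Phi_{e_k-te_\ell,\{k,\ell\}}(P)
=t\,D_{1/(1-t)}\big(p^{(k)}\big\|p^{(\ell)}\big),\qquad 0<t\le1.
\end{equation}

\subsection{Majorization}

The following facts are well known. The catalyst is that of Duan, Feng, Li and
Ying \cite{DFLY}.

\begin{lemma}\label{lem:routine}
Let $P$ and $Q$ be experiments.
\begin{enumerate}[(i)]
\item If $P^{\boxtimes(n+1)}\succeq Q^{\boxtimes(n+1)}$, then
$R\boxtimes P\succeq R\boxtimes Q$ for the experiment $R$ with columns
\begin{equation}\label{eq:catalyst}
r^{(k)}=\frac1{n+1}\bigoplus_{j=0}^n
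\big(q^{(k)}\big)^{\otimes j}\otimes\big(p^{(k)}\big)^{\otimes(n-j)}.
\end{equation}
Every inclusion between column supports that holds in both $P$ and $Q$ also
holds in $R$.
\item If $P^{\boxtimes n}\succeq Q^{\boxtimes n}$ for some $n\ge1$, or
$R\boxtimes P\succeq R\boxtimes Q$ for some experiment $R$, then
$\Phi_{\alpha,C}(P)\le\Phi_{\alpha,C}(Q)$ for all $C$ and $\alpha\in A_C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Up to the order of the rows and the factor $1/(n+1)$, the matrices
$R\boxtimes P$ and $R\boxtimes Q$ share the blocks
$Q^{\boxtimes j}\boxtimes P^{\boxtimes(n+1-j)}$, $1\le j\le n$. Leave these
unchanged and map the remaining block $P^{\boxtimes(n+1)}$ to
$Q^{\boxtimes(n+1)}$. Tensor products and direct sums preserve support
inclusions and the existence of a positive row.

(ii) By positivity and multiplicativity it suffices to treat $Q=TP$. H\"older's
inequality gives $q_j^\alpha\ge\sum_{i\in I(P,C)}T_{ji}\,p_i^\alpha$ for
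$j\in I(Q,C)$. Sum over these $j$, noting that $T_{ji}=0$ when $i\in I(P,C)$ and
$j\notin I(Q,C)$.
\end{proof}

\subsection{Earlier results}

The proof in \cite{VTH} builds a preordered semiring for each support
restriction. It determines the monotone homomorphisms into four target
semirings, the monotone derivations and the power universal elements, drawing on
the classification in \cite{FFHT}. It then applies Fritz's Vergleichsstellensatz
\cite[Theorem~8.6]{Fritz}. Verhagen's thesis \cite{Verhagen} and Haapasalo's
extension of \cite{FFHT} to continuous sample spaces \cite{Haapasalo} also rely
on that theorem. We know of no earlier proof for general $d$ that avoids it. None
of these results is used below.

Several of our ingredients have precedents. Large deviations were applied to
vector majorization and to the case $d=2$ in \cite{AN,Jensen,MPST}. Formula
\eqref{eq:Gibbs} is the Gibbs variational principle; see \cite{MBV} for its role
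in multivariate R\'enyi divergences. For $A=A_C$ and a constant vector $a$, the
minimax step in Lemma~\ref{lem:match} is the one behind the error exponent of
hypothesis exclusion \cite{MNW,JMMW}. Rows with one non-zero entry are used to
complete a stochastic matrix in the characterization of power universals in
\cite{VTH}. An almost perfect test is corrected by solving a linear system in
\cite[Lemma~12]{FFHT}. Our contribution is to match the type classes of the two
experiments one at a time, and to show that this suffices for exact majorization.

\subsection{Types and a minimax lemma}

Fix experiments $P$ and $Q$ with at most $m$ rows each, and put
\[
N=(n+1)^m.
\]
In this subsection $R$ stands for either $P$ or $Q$.

The rows of $R^{\boxtimes n}$ are indexed by words of length $n$. The
\emph{type} of a word is its empirical distribution. Let $R_n$ be the matrix
obtained by adding up the rows of each type. Then $R^{\boxtimes n}\succeq R_n$.
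Words of the same type have equal rows, so drawing a uniformly random word of the
observed type shows that $R_n\succeq R^{\boxtimes n}$. Hence
$P^{\boxtimes n}\succeq Q^{\boxtimes n}$ is equivalent to $P_n\succeq Q_n$.

By the standard estimates for types \cite[Theorems 11.1.1 and 11.1.4]{CT}, the
matrix $R_n$ has at most $N$ rows, and its row $v$ of type $w$ satisfies
\begin{equation}\label{eq:types}
N^{-1}e^{-nD(w\|r^{(k)})}\le v_k\le e^{-nD(w\|r^{(k)})},\qquad k\in[d].
\end{equation}

Let $\alpha\in\R^C$ with $s\ge0$. Every row $v$ of $R_n$ that is positive on $C$
satisfies
\begin{equation}\label{eq:upper}
v^\alpha\le\Phi_{\alpha,C}(R)^n.
\end{equation}
Indeed, its type $w$ is supported in $I=I(R,C)$. If $s>0$, then $v^{\alpha/s}$
is one term in the multinomial expansion of $(\sum_{i\in I}r_i^{\alpha/s})^n$.
If $s=0$, then $v^\alpha=\prod_{i\in I}(r_i^\alpha)^{nw_i}$.

With $W$ the set of probability vectors supported in $I$, we also have
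\begin{equation}\label{eq:Gibbs}
\log\Phi_{\alpha,C}(R)=\max_{w\in W}G(w,\alpha),\qquad
G(w,\alpha):=-\sum_{k\in C}\alpha_kD\big(w\big\|r^{(k)}\big).
\end{equation}
To see this, write $G(w,\alpha)=sH(w)+\sum_{i\in I}w_i\log r_i^\alpha$, where
$H$ is the Shannon entropy. For $s=0$ the claim is immediate. For $s>0$ this
expression equals $\log\Phi_{\alpha,C}(R)-sD(w\|w^*)$, where $w^*\in W$ is
proportional to $(r_i^{\alpha/s})_{i\in I}$. Note that $G$ is continuous, concave
in $w$ and linear in $\alpha$. In particular, $\Phi_{\alpha,C}(R)$ is continuous
in $\alpha$.

We use the minimax theorem in the following form \cite{Sion}. If $W$ and $A$ are
non-empty compact convex sets in Euclidean spaces, and $F:W\times A\to\R$ is
continuous, concave in the first variable and convex in the second, then
$\max_W\min_AF=\min_A\max_WF$.

\begin{lemma}\label{lem:match}
Let $A\subset\R^C$ be a non-empty compact convex set on which $s\ge0$. Let $g$ be
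a continuous function on $A$ with $0<g(\alpha)<\Phi_{\alpha,C}(R)$. Then the
following holds for all large $n$. For every vector $a$ that is positive on $C$
and satisfies $a^\alpha\le g(\alpha)^n$ for all $\alpha\in A$, there is a row $b$
of $R_n$, whose type has support exactly $I(R,C)$, such that
\[
b^\alpha\ge N^3a^\alpha\qquad\text{for all }\alpha\in A.
\]
\end{lemma}

\begin{proof}
By compactness there is $\delta>0$ with
$\log\Phi_{\alpha,C}(R)-\log g(\alpha)\ge\delta$ on $A$. Put
$F(w,\alpha)=G(w,\alpha)-\frac1n\log a^\alpha$, which is concave in $w$ and
linear in $\alpha$. By \eqref{eq:Gibbs}, $\max_wF(w,\alpha)\ge\delta$ for each
$\alpha\in A$. The minimax theorem gives a single $w\in W$ with
$F(w,\alpha)\ge\delta$ for all $\alpha\in A$.

Round $w$ to a type with support exactly $I(R,C)$, changing each entry by
$O(m/n)$, and let $b$ be the row of that type. For $k\in C$ the function
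$D(\cdot\|r^{(k)})$ is uniformly continuous on $W$, so \eqref{eq:types} gives
$\frac1n\log b_k=-D(w\|r^{(k)})+o(1)$ uniformly in $w$. As $A$ is bounded,
\[
\frac1n\log\frac{b^\alpha}{a^\alpha}=F(w,\alpha)+o(1)\ge\delta-o(1),
\]
uniformly in $a$ and $\alpha$. The lemma follows because $\frac1n\log N\to0$.
\end{proof}

We apply the lemma to finitely many choices of $(R,C,A,g)$, so one lower bound on
$n$ serves for all of them.

\section{The minimal restrictions case}\label{sec:min}

The conditions of \cite{VTH} in this case are
\begin{equation}\label{eq:min}
\Phi_{\alpha,C}(P)<\Phi_{\alpha,C}(Q)\qquad
\text{whenever }|C|\ge2\text{ and }\alpha\in A_C.
\end{equation}

\begin{theorem}[{\cite[Section 3]{VTH}}]\label{thm:min}
Let $P$ and $Q$ be experiments satisfying \eqref{eq:min}. Then:
\begin{enumerate}[(a)]
\item $R\boxtimes P\succeq R\boxtimes Q$ for some experiment $R$, which may be
taken as in \eqref{eq:catalyst} with any sufficiently large $n$;
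\item $P^{\boxtimes n}\succeq Q^{\boxtimes n}$ for all sufficiently large $n$.
\end{enumerate}
Conversely, the relation in (a) for any experiment $R$, or that in (b) for any
$n\ge1$, implies \eqref{eq:min} with non-strict inequalities.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:routine}, it suffices to construct, for large $n$, a stochastic
matrix $T$ with $TP_n=Q_n$.

Let $v$ be a row of $P_n$ whose support $C$ has at least two elements. By
\eqref{eq:upper} and \eqref{eq:min}, Lemma~\ref{lem:match} applies to $a=v$ with
$R=Q$, $A=A_C$ and $g(\alpha)=\Phi_{\alpha,C}(P)$. Taking $\alpha=e_k$ for
$k\in C$, we obtain a row $u$ of $Q_n$ with $v\le u/N$. Let $T$ send the outcome
indexing $v$ to the outcome indexing $u$. Since $P_n$ has at most $N$ rows, the
total contribution of all such rows $v$ to $TP_n$ is a matrix $Q'\le Q_n$.

Let $z^{(k)}\ge0$ be the $k$-th column of $Q_n-Q'$. The $k$-th columns of $P_n$
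and $Q_n$ both sum to one, so the rows of $P_n$ with support $\{k\}$ have total
mass $\|z^{(k)}\|_1$. Let $T$ send each of these rows, if there are any, to a
random outcome with distribution $z^{(k)}/\|z^{(k)}\|_1$. Together they
contribute $z^{(k)}$ to column $k$ and nothing to the other columns. Zero rows
may be sent anywhere. Thus $TP_n=Q_n$.
\end{proof}

\section{One dominating column case}\label{sec:dc}

\subsection{The conditions}

When the last column dominates, no outcome can reveal a hypothesis $k<d$, because
none rules out hypothesis $d$. To treat all columns alike, we define, for any
experiment $P$ and $k\in[d]$,
\begin{align*}
C_k&=\big\{\ell\in[d]:\supp p^{(k)}\subseteq\supp p^{(\ell)}\big\},\\
B_k&=\conv\big(\{e_k\}\cup\{e_k-e_\ell:\ell\in C_k\setminus\{k\}\}\big).
\end{align*}
In Theorem~\ref{thm:dc} we will have $C_k=\{k,d\}$. In the next two subsections
we assume only the following.
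\begin{enumerate}
\item[(C1)] $\Phi_{\alpha,C}(P)<\Phi_{\alpha,C}(Q)$ for all $C$ and
$\alpha\in A_C$, except when $\alpha=e_k$ and $C\subseteq C_k$ for some $k$.
\item[(C2)] $\Phi_{\alpha,C_k}(P)>\Phi_{\alpha,C_k}(Q)$ for all $k$ and
$\alpha\in B_k\setminus\{e_k\}$.
\item[(C3)] $D(p^{(k)}\|p^{(\ell)})>D(q^{(k)}\|q^{(\ell)})$ for all $k$ and
$\ell\in C_k\setminus\{k\}$.
\end{enumerate}
The right side of (C3) must be finite, so
$\supp q^{(k)}\subseteq\supp q^{(\ell)}$ for $\ell\in C_k$. Hence both sides
equal $1$ in the cases excluded from (C1) and (C2).

\subsection{Heavy and light rows}

Given $\rho\in(0,1)$, call a row of $P_n$ or $Q_n$ \emph{$k$-heavy} if its $k$-th
entry exceeds $\rho^n$.

\begin{lemma}\label{lem:heavy}
There is $\rho\in(0,1)$ such that, for all large $n$ and all $k\ne\ell$, any
$k$-heavy rows $v$ of $P_n$ and $u$ of $Q_n$ satisfy $v_\ell\le\rho^nu_\ell$.
\end{lemma}

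\begin{proof}
Let $w$ and $w'$ be the types of $v$ and $u$. By \eqref{eq:types}, both
$D(w\|p^{(k)})$ and $D(w'\|q^{(k)})$ are less than $\log(1/\rho)$. So $w$ and
$w'$ are supported in $\supp p^{(k)}$ and $\supp q^{(k)}$, respectively. By
Pinsker's inequality they tend to $p^{(k)}$ and $q^{(k)}$ as $\rho\to1$,
uniformly in $n$ and in the rows. By continuity and (C3), we can therefore fix
$\rho$ so close to $1$ that always $\supp w=\supp p^{(k)}$ and
\[
D\big(w\big\|p^{(\ell)}\big)\ge D\big(w'\big\|q^{(\ell)}\big)+2\log(1/\rho)
\qquad\text{for }\ell\in C_k\setminus\{k\}.
\]
For $\ell\notin C_k$ the first property gives $v_\ell=0$. For
$\ell\in C_k\setminus\{k\}$ the second property and \eqref{eq:types} give
$v_\ell\le N\rho^{2n}u_\ell$, and $N\rho^n\le1$ for large $n$.
\end{proof}

Fix this $\rho$. The other rows are handled by Lemma~\ref{lem:match}, used once
in each direction.

\begin{lemma}\label{lem:light}
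For all large $n$ the following hold.
\begin{enumerate}[(i)]
\item If all entries of a row $v$ of $P_n$ are at most $\rho^n$, then
$v\le N^{-3}u$ for some row $u$ of $Q_n$.
\item If $u$ is a row of $Q_n$ with $0<u_k\le\rho^n$, then there are a row $v$ of
$P_n$ and $c\in(0,N^{-3}]$ such that $cv_k=u_k$ and $cv_\ell\le N^{-3}u_\ell$ for
all $\ell\ne k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume $v\ne0$. Take $C=\supp v$, $A=A_C$ and
$g(\alpha)=\min\{\Phi_{\alpha,C}(P),\rho\}$. Then $v^\alpha\le g(\alpha)^n$ by
\eqref{eq:upper} and the assumption on $v$. Also $g(\alpha)<\Phi_{\alpha,C}(Q)$,
by (C1) or, in the excluded cases, because $\rho<1$. Apply Lemma~\ref{lem:match}
with $R=Q$ and $a=v$, and evaluate at the vertices of $A_C$.

(ii) Let $\mu$ be the least non-zero entry of $Q$. For $\ell\in C_k$ the entry
$u_\ell$ is non-zero, hence at least $\mu^n$. Every $\alpha\in B_k$ has
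$\alpha_k=1$, and its other entries are non-positive with sum $s(\alpha)-1$.
Together with \eqref{eq:upper}, this gives $u^\alpha\le g(\alpha)^n$ on $B_k$,
where
\[
g(\alpha)=\min\big\{\Phi_{\alpha,C_k}(Q),\ \rho\,\mu^{s(\alpha)-1}\big\}.
\]
We have $g(\alpha)<\Phi_{\alpha,C_k}(P)$, by (C2) or, at $\alpha=e_k$, because
$\rho<1$. Lemma~\ref{lem:match} with $R=P$, $C=C_k$, $A=B_k$ and $a=u$ yields a
row $v$ of $P_n$. Its type has support $I(P,C_k)=\supp p^{(k)}$, so $v_\ell=0$
for $\ell\notin C_k$. At the vertices of $B_k$ we get
\[
v_k\ge N^3u_k,\qquad \frac{v_k}{v_\ell}\ge N^3\frac{u_k}{u_\ell}
\quad\text{for }\ell\in C_k\setminus\{k\}.
\]
Take $c=u_k/v_k$.
\end{proof}

\subsection{The stochastic matrix}

\begin{proposition}\label{pro:main}
Conditions {\rm(C1)--(C3)} imply $P^{\boxtimes n}\succeq Q^{\boxtimes n}$ for all
large $n$.
\end{proposition}

\begin{proof}
Take $n$ so large that Lemmas~\ref{lem:heavy} and~\ref{lem:light} apply,
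$\rho^n\le N^{-3}$ and $N>d$. Write $P_n=(v_{xk})_{x\in X,\,k\in[d]}$ and
$Q_n=(u_{yk})_{y\in Y,\,k\in[d]}$. For each $k$ choose $y_k\in Y$ with
$u_{y_kk}\ge1/N$. This row is $k$-heavy. Since columns sum to one, it suffices to
find a stochastic matrix $T$ with
\begin{equation}\label{eq:goal}
(TP_n)_{yk}=u_{yk}\qquad\text{whenever }y\ne y_k.
\end{equation}
Let $X_k\subseteq X$ index the $k$-heavy rows of $P_n$. These sets are disjoint,
since Lemma~\ref{lem:heavy} gives $v_{x\ell}\le\rho^nu_{y_k\ell}\le\rho^n$ for
$x\in X_k$ and $\ell\ne k$. Moreover,
$h_k:=\sum_{x\in X_k}v_{xk}\ge1-N\rho^n\ge1-N^{-2}$.

\smallskip
\emph{Step 1: a default destination for each row.}
Put $\pi(x)=y_k$ for $x\in X_k$. For every other $x$, let $\pi(x)$ index the row
given by Lemma~\ref{lem:light}(i). By the two lemmas,
\begin{equation}\label{eq:default}
v_{xk}\le N^{-3}u_{\pi(x)k}\qquad\text{whenever }\pi(x)\ne y_k.
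\end{equation}

\smallskip
\emph{Step 2: a supply for each entry.}
Let $J=\{(y,k):y\ne y_k,\ u_{yk}>0\}$. For $(y,k)\in J$ we define
$f_{yk}:X\to[0,1]$ such that
\begin{equation}\label{eq:supply}
\sum_xf_{yk}(x)v_{xk}=u_{yk},\qquad
\sum_xf_{yk}(x)v_{x\ell}\le N^{-2}u_{y\ell}\quad(\ell\ne k).
\end{equation}
If row $y$ is not $k$-heavy, use Lemma~\ref{lem:light}(ii): let $f_{yk}$ equal
$c$ at the row it provides and $0$ elsewhere. If row $y$ is $k$-heavy, let
$f_{yk}$ equal $u_{yk}/h_k$ on $X_k$ and $0$ elsewhere. For fixed $k$, the sum of
the constants $u_{yk}/h_k$ over $y\ne y_k$ is at most
$(1-N^{-1})/(1-N^{-2})=N/(N+1)$. In particular each is at most $1$, so
\eqref{eq:supply} follows from Lemma~\ref{lem:heavy} and $|X_k|\le N$. Since the
$X_k$ are disjoint, $|J|\le dN$ and $d\le N-1$, every $x\in X$ satisfies
\begin{equation}\label{eq:budget}
\sum_{(y,k)\in J}f_{yk}(x)\le\frac{N}{N+1}+\frac{dN}{N^3}\le1.
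\end{equation}

\smallskip
\emph{Step 3: how much of each supply to use.}
For $t\in[0,1]^J$, with $t_{yk}=0$ and $f_{yk}=0$ outside $J$, define
\[
T(t)_{yx}=\sum_kt_{yk}f_{yk}(x)
+\delta_{y,\pi(x)}\Big(1-\sum_{y',k}t_{y'k}f_{y'k}(x)\Big).
\]
This matrix is stochastic by \eqref{eq:budget}. For $y\ne y_k$, the equality in
\eqref{eq:supply} gives
\[
(T(t)P_n)_{yk}=t_{yk}u_{yk}+E_{yk}(t),
\]
where $E_{yk}$ is affine in $t$. It collects the contributions of the
$f_{y\ell}$ with $\ell\ne k$ and of the default terms with $\pi(x)=y$. By
\eqref{eq:supply} and \eqref{eq:default},
\[
0\le E_{yk}(t)\le\big((d-1)N^{-2}+N\cdot N^{-3}\big)u_{yk}\le u_{yk}.
\]
So \eqref{eq:goal} holds for every $t$ when $u_{yk}=0$. Moreover, the affine map
\[
t\longmapsto\big(1-E_{yk}(t)/u_{yk}\big)_{(y,k)\in J}
\]
takes the cube $[0,1]^J$ into itself. By Brouwer's theorem it has a fixed point
$t$, and then $T(t)$ satisfies \eqref{eq:goal} on $J$ as well.
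\end{proof}

\subsection{Results}

Say that $P$ has a \emph{dominating column} if
$\supp p^{(k)}\subseteq\supp p^{(d)}$ for all $k$. The conditions of \cite{VTH}
in this case are as follows.
\begin{enumerate}
\item[(D1)] $\Phi_{\alpha,C}(P)<\Phi_{\alpha,C}(Q)$ for all $C$ and
$\alpha\in A_C$, except when $\alpha=e_k$ and $C\subseteq\{k,d\}$ for some $k$.
\item[(D2)] $D_\lambda(p^{(k)}\|p^{(d)})>D_\lambda(q^{(k)}\|q^{(d)})$ for all
$k<d$ and $\lambda\in[1,\infty]$.
\end{enumerate}

\begin{theorem}[{\cite[Section 4]{VTH}}]\label{thm:dc}
Let $P$ and $Q$ be experiments with a dominating column that satisfy {\rm(D1)}
and {\rm(D2)}. Then:
\begin{enumerate}[(a)]
\item $R\boxtimes P\succeq R\boxtimes Q$ for some experiment $R$ with a
dominating column, which may be taken as in \eqref{eq:catalyst} with any
sufficiently large $n$;
\item $P^{\boxtimes n}\succeq Q^{\boxtimes n}$ for all sufficiently large $n$.
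\end{enumerate}
Conversely, for $P$ and $Q$ with a dominating column, the relation in (a) for any
experiment $R$ with a dominating column, or that in (b) for any $n\ge1$, implies
{\rm(D1)} and {\rm(D2)} with non-strict inequalities.
\end{theorem}

\begin{proof}
For $\ell\notin\{k,d\}$, condition (D1) gives
$\Phi_{e_k,\{k,\ell\}}(P)<\Phi_{e_k,\{k,\ell\}}(Q)\le1$, so $p^{(k)}$ has mass
outside $\supp p^{(\ell)}$. Hence $C_k=\{k,d\}$ for every $k\in[d]$. Now (D1) is
(C1), and by \eqref{eq:Renyi}, (D2) is (C2) together with (C3).
Proposition~\ref{pro:main} gives (b), and Lemma~\ref{lem:routine}(i) gives (a).

The converse for (D1) is Lemma~\ref{lem:routine}(ii). The converse for (D2) holds
because the divergences in it are finite on experiments with a dominating column,
additive under tensor products, and non-increasing under stochastic matrices
\cite{vEH}.
\end{proof}

\section{Some applications}\label{sec:app}

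\subsection{Other support restrictions}

The outlook of \cite{VTH} anticipates a similar theorem for each pattern of
inclusions between the supports, and proposes to obtain it from a separate
semiring for each pattern. Proposition~\ref{pro:main} treats all patterns at
once.

\begin{corollary}\label{cor:general}
Let $P$ be an experiment, and call an experiment admissible if it satisfies all
the inclusions between column supports that $P$ does. Let $Q$ be admissible. If
{\rm(C1)--(C3)} hold, then $P$ majorizes $Q$ in large samples, and catalytically
with an admissible catalyst. Either conclusion implies {\rm(C1)--(C3)} with
non-strict inequalities.
\end{corollary}

\begin{proof}
Everything follows as for Theorem~\ref{thm:dc}, once we know that
$\Phi_{\alpha,C_k}$ is non-increasing under stochastic matrices on admissible
experiments, for $\alpha\in B_k$. By continuity we may assume $s>0$. Let $R$ be
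admissible and $\tilde R=TR$. Put $z_i=r_i^{\alpha/s}$ on $\supp r^{(k)}$ and
$z_i=0$ elsewhere. Then
$r_i^{(k)}=z_i^s\prod_{\ell:\,\alpha_\ell<0}(r_i^{(\ell)})^{-\alpha_\ell}$, where
the exponents are positive and sum to one. H\"older's inequality gives
$\tilde r_j^{\,\alpha/s}\le(Tz)_j$ for $j\in\supp\tilde r^{(k)}$. Summing over
$j$ yields $\Phi_{\alpha,C_k}(\tilde R)\le\Phi_{\alpha,C_k}(R)$.
\end{proof}

\subsection{Equal supports}

If the columns within each experiment have equal supports, then $C_k=[d]$.
Condition (C1) compares the multivariate R\'enyi divergences with non-negative
parameters. Condition (C2) compares those with one parameter above $1$ and the
others non-positive (for $s>0$), and their tropical limits (for $s=0$). Together
with (C3), these are the conditions of \cite[Theorem~19]{FFHT}, so we also obtain
an elementary proof of that theorem.

\section{Conclusion and outlook}

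Both exact majorization theorems of \cite{VTH} follow from
Lemma~\ref{lem:match} and the polynomial bound on the number of types. The proof
also gives each family of conditions a meaning. Those indexed by $A_C$ let the
rare type classes of $P$ fit inside type classes of $Q$. Those indexed by $B_k$
let $P$ supply the rare type classes of $Q$. The Kullback--Leibler inequalities
handle the typical ones. The results of \cite{VTH} on approximate majorization
are deduced there from the exact theorems by mixing $Q$ with noise, and we have
not repeated that deduction.

Our argument needs finitely many outcomes. It would be interesting to know
whether grouping outcomes by their likelihood ratios, instead of by type, gives
an equally short proof of the theorem for continuous experiments in
\cite{Haapasalo}.

\end{document}
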